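\documentclass[a4paper,10pt]{article}
\usepackage{amsfonts,amssymb,amsmath}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lema}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\So}{\mathcal{S}}
\newcommand{\Cl}{\mathcal{C}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Pf}{\noindent\textbf{Proof. }}
\newcommand{\fin}{\hfill$\blacksquare$\par\medskip}

\begin{document}
\title{Conformal foliations with a diffuse invariant measure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A conjecture of Ghys predicts that a transversely conformal foliation of a closed connected manifold is Riemannian if it has a transverse invariant measure without atoms. We prove this for all smooth conformal foliations of codimension at least three, and for transversely projective foliations of complex codimension one. Nothing is assumed about the support of the measure, the geometry of the leaves or transverse completeness.
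\end{abstract}

\section{Introduction}
Let $\F$ be a $C^\infty$ foliation of codimension $q\geq 2$ on a closed connected manifold $M$. It is \emph{conformal} if its holonomy preserves a smooth transverse conformal structure, and \emph{Riemannian} if it preserves a smooth transverse metric. It is \emph{M\"obius} if, in suitable transverse charts, the holonomy consists of M\"obius transformations of $\Sp^q=\R^q\cup\{\infty\}$. For $q=2$, and up to orientation, conformal means transversely holomorphic and M\"obius means transversely projective.

A Riemannian foliation has a \emph{diffuse} transverse invariant measure, that is, a non-zero locally finite one without atoms. \'E.~Ghys conjectured the converse:
\begin{center}
\emph{A conformal foliation with a diffuse invariant measure is Riemannian.}
\end{center}
The conjecture comes from \cite{Gh91}; see \cite{To} for its holomorphic form and \cite[\S1.1]{DK} for arbitrary codimension. In codimension one the statement follows from Sacksteder's theorem \cite{Sa}. B.~Deroin and V.~Kleptsyn \cite{DK} described the dynamics of conformal foliations which have no invariant measure. The conjecture says that their theory misses only Riemannian foliations and foliations with a compact leaf.

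Ghys \cite{Gh91} proved the conjecture for transversely affine foliations of complex codimension one. T.~Asuke \cite{As} treated M\"obius foliations under an additional hypothesis on the measure, and C.~Tarquini \cite{Ta1} treated minimal foliations with $q\geq3$. F.~Touzet \cite{To} proved it for holomorphic foliations of codimension one on compact K\"ahler manifolds. Transversely holomorphic flows on $3$-manifolds are classified in \cite{Br,Gh96}.

A neighboring problem is the foliated Ferrand--Obata conjecture, according to which a conformal foliation with $q\geq 3$ is Riemannian or M\"obius. It was proved for transversely analytic foliations in \cite{Ta1}, and for foliations whose basic functions are constant in \cite{FT}. N.~Zhukova \cite{Zh} states it in general, together with a description of the non-Riemannian case by attracting minimal sets. That description offers a different approach to Ghys' conjecture for $q\geq3$, but does not concern $q=2$. Since the Ferrand--Obata statement is still listed as a conjecture in the later paper \cite{Ko}, we do not rely on \cite{Zh}. We include a proof of that statement, for which we claim no priority.

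We prove Ghys' conjecture for every conformal foliation with $q\geq 3$ and every M\"obius foliation with $q=2$. The case of a general transversely holomorphic foliation is not settled here.

\section{Definitions}
We realize the holonomy pseudogroup $\Gamma$ of $\F$ on a finite union $T$ of disjoint open balls of $\R^q$. We give $T$ a Riemannian metric in the invariant conformal class. In the M\"obius case we use M\"obius charts and the Euclidean metric.

Since $M$ is compact, $\Gamma$ is compactly generated (see \cite{Ha}). Precisely, a fine finite cover by foliation boxes provides
\begin{itemize}
\item a compact set $T_0\subset T$ whose interior meets every orbit,
\item a finite symmetric set $\Sigma\subset\Gamma$,
\item compact sets $C_\gamma\subset T_0\cap\mathrm{dom}\,\gamma$, for $\gamma\in\Sigma$, with $\gamma(C_\gamma)=C_{\gamma^{-1}}$,
\end{itemize}
such that every germ of $\Gamma$ sending a point $x\in T_0$ into $T_0$ is the germ of a word $\gamma_n\cdots\gamma_1$ with $\gamma_{k-1}\cdots\gamma_1(x)\in C_{\gamma_k}$ for all $k$.

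Fix $\Lambda\geq1$ and a small $\delta\in(0,1)$ such that each $\gamma\in\Sigma$ is defined and $\Lambda$-Lipschitz on the $3\delta$-neighborhood of $C_\gamma$. In the M\"obius case, $\gamma$ agrees there with a single M\"obius transformation. We may assume that the closed $4\Lambda\delta$-neighborhood $T_1$ of $T_0$ is compact, and that $\delta$ is smaller than the convexity radius along $T_1$.

\begin{defi}
Let $d(x,T_0)\leq\delta$. A \emph{path} from $x$ is a sequence $\gamma_1,\dots,\gamma_n$ in $\Sigma$ such that, with $w_k=\gamma_k\cdots\gamma_1$ and $x_k=w_k(x)$,
\[
d(x_{k-1},C_{\gamma_k})\leq\delta,\qquad d(x_k,C_{\gamma_k^{-1}})\leq\delta\qquad(1\leq k\leq n).
\]
It is \emph{strict} if $x\in T_0$ and these distances are zero. A set $Q$ is \emph{confined} along the path if $w_k(Q)\subset B(x_k,\delta)$ for $0\leq k\leq n$.
\end{defi}

The reverse of a path is a path. If $Q$ is confined up to the index $k$, then $w_{k+1}$ is an element of $\Gamma$ near $Q$, with values in $T_1$. If $Q$ is confined up to $k$ but not up to $k+1$, then
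\begin{equation}\label{exit}
w_k(Q)\not\subset B(x_k,\delta/\Lambda).
\end{equation}

For a conformal local diffeomorphism $w$, let $|w'|$ be the norm of its differential, and put
\[
u=\frac1{|w'|},\qquad N=N(w,\cdot)=\frac{1+u^2+|\nabla u|^2}{u}.
\]
On compact sets, a bound on $N$ is equivalent to a bound on the $2$-jets of $w$ and $w^{-1}$.

\begin{defi}
A point $z\in T$ is \emph{stable} if $N(w,z)$ is bounded as $w$ ranges over the germs of $\Gamma$ at $z$ with $w(z)\in T_1$.
\end{defi}

The set $E$ of stable points is invariant. One can cover $T_1$ by finitely many compact sets, each sent into $T_0$ by an element of $\Gamma$. Hence, for $z\in T_0$, it is enough to test stability on strict paths.

\section{Statement of the results}
The first result reduces the problem to the behavior of a single leaf.

\begin{prop}\label{prop1}
Let $\F$ be conformal with $q\geq3$, or M\"obius with $q=2$. If there is a stable point, then $\F$ is Riemannian. If $q\geq 3$ and $\F$ is not M\"obius, then there is a stable point.
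\end{prop}

The main difficulty lies in the M\"obius case, and only there is the measure used.

\begin{prop}\label{prop2}
A M\"obius foliation of codimension $q\geq2$ with a diffuse transverse invariant measure has a stable point.
\end{prop}

Together they give our main result.

\begin{theo}\label{teo}
Let $\F$ be a smooth foliation of a closed connected manifold, either conformal of codimension $q\geq3$ or M\"obius of codimension $q=2$. If $\F$ has a diffuse transverse invariant measure, then its holonomy preserves a smooth Riemannian metric in the given conformal class.
\end{theo}

We derive from it a Sacksteder theorem for these foliations, Corollary \ref{cor}.

\section{Proofs}
\subsection{Proof of Proposition \ref{prop1}}
In this subsection, a \emph{conformal map} is a conformal local diffeomorphism from an open subset of $T_1$ into $T_1$, assumed M\"obius if $q=2$. The letter $C$ denotes constants depending only on the data of Section 2.

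Let $g$ be the metric and $S$ its Schouten tensor, with $S=0$ in the M\"obius case. Since $w^*g=u^{-2}g$, the transformation law of $S$ reads
\[
\nabla^2u=\frac{|\nabla u|^2}{2u}\,g+u\,(w^*S-S).
\]
For M\"obius maps this also holds when $q=2$, by direct computation. It follows that
\[
\nabla N=(1-u^{-2})\nabla u+2(w^*S-S)\nabla u .
\]
Now $|w^*S|\leq Cu^{-2}$ and $N\geq 2|\nabla u|\sqrt{1+u^2}/u$. Therefore
\begin{equation}\label{grad}
|\nabla\log N|\leq C(1+|w'|).
\end{equation}
The definition of $N$ also gives
\begin{equation}\label{triv}
N^{-1}\leq|w'|\leq N,\qquad 4|\nabla\sqrt u|^2=N-u-u^{-1}.
\end{equation}

\begin{lema}\label{lemN}
If $\rho\leq\delta$ and a conformal map $w$ satisfies $|w'|\leq1/\rho$ on $B(z,\rho)$, then $N\leq C\rho^{-2}|w'(z)|^{-1}$ on this ball.
\end{lema}
\Pf By (\ref{grad}), $C_0^{-1}\leq N/N(z)\leq C_0$ on the ball, for some constant $C_0$. Suppose that $u(z)<\tau N(z)\rho^2$, where $\tau=1/(16C_0)$. As $u\geq\rho$, we have $1/u\leq1/\rho<\tau N(z)$ on the ball. At points where $u\leq u(z)$ we also have $u<\tau N(z)$, so that $|\nabla\sqrt u|^2\geq N(z)/(8C_0)$ there, by (\ref{triv}). Along the descending gradient line from $z$, the function $\sqrt u$ would then vanish before length $\rho$. This is impossible, so $N(z)\leq u(z)/(\tau\rho^2)$.\fin

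The next lemma is a variant of Bloch's theorem.

\begin{lema}\label{bloch}
There are $r_0,c>0$ with the following property. Let $w$ be a conformal map defined near the closure of $B=B(z_0,r)$, with $r\leq r_0$. Put $d(z)=r-d(z,z_0)$. Then at least one of the following holds:
\begin{itemize}
\item[$i)$] $w$ has an inverse branch with values in $B$, defined on a ball of radius $c$;
\item[$ii)$] $|w'|\leq1/d$ on $B$, and the image of every radius of $B$ has length at most $\delta/3$.
\end{itemize}
\end{lema}
\Pf Let $\eps\in(0,1)$ be a small constant. Suppose first that $|w'|d<\eps$ on $B$. By (\ref{triv}) and Lemma \ref{lemN}, applied on the balls $B(z,d(z)/2)$,
\[
|w'|d\leq\min\big(\eps,\ Nd,\ C/(Nd)\big).
\]
Parametrize a radius by $t=\log(r/d)$ and put $y=\log(Nd)$. By (\ref{grad}), $dy/dt\leq-1+C(r+\eps)\leq-1/2$ if $r_0$ and $\eps$ are small. The image of the radius has length
\[
\int|w'|d\,dt\leq2\int_\R\min(\eps,e^y,Ce^{-y})\,dy .
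\]
We fix $\eps$ so that this is at most $\delta/3$. Then $ii)$ holds.

Otherwise, let $z$ maximize $|w'|d$, and put $\lambda=|w'(z)|$ and $\rho=\eps/(2\lambda)\leq d(z)/2$. On $B(z,\rho)$ we have $|w'|\leq2\lambda\leq1/\rho$, hence $N\leq C/(\rho^2\lambda)$. By (\ref{triv}), $\sqrt u\leq C\lambda^{-1/2}$ on this ball, that is, $|w'|\geq\lambda/C$. So geodesics from $w(z)$ of length less than $\rho\lambda/C=\eps/(2C)$ lift to $B(z,\rho)$. This gives $i)$.\fin

\begin{lema}\label{small}
Let $\Omega\subset T$ be open and invariant. Suppose that for each $z\in\Omega$ the numbers $|w'(z)|$, for $w\in\Gamma$ with $w(z)\in T_1$, have a positive lower bound. Then for every ball $B\subset\Omega$ of small enough radius, all points of $\overline B\cap T_0$ are stable.
\end{lema}
\Pf We claim that for small $B\subset\Omega$, no $w\in\Gamma$ satisfies $i)$. Otherwise there are inverse branches $v_n\in\Gamma$ sending balls $B(p_n,c)$, with $p_n\in T_1$, into balls $B_n\subset\Omega\cap T_1$ whose radii tend to zero. Along a subsequence, the balls $B(p_n,c)$ contain a fixed ball $B'$. By invariance $B'\subset\Omega$. Since $v_n$ is injective, $\int_{B'}|v_n'|^q\to0$, which contradicts Fatou's lemma.

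Let now $y\in\overline B\cap T_0$, where $B=B(z_0,r)$, and take a strict path from $y$. By induction, $\overline B$ is confined and every $w_k$ satisfies $ii)$. Lemma \ref{lemN} gives $N(w_k,z_0)\leq Cr^{-2}|w_k'(z_0)|^{-1}$, which is bounded independently of the path. Integrating (\ref{grad}) along the radius through $y$ bounds $N(w_k,y)$.\fin

\paragraph{The non-flat case.} Let $q\geq3$ and suppose that $\F$ is not M\"obius. As in \cite{FT,Ta1}, let $f$ be the square root of the norm of the Weyl tensor, or the cube root of the norm of the Cotton tensor if $q=3$. By the theorems of Weyl--Schouten and Liouville, $f\not\equiv0$. Since $|w'(z)|f(w(z))=f(z)$, Lemma \ref{small} applies to $\Omega=\{f>0\}$. Hence $E\neq\emptyset$.

\paragraph{One stable point is enough.} We first show that $E$ is open. Let $z\in E\cap\mathrm{int}\,T_0$, and let $N_0$ be the bound in the definition of stability. Choose $r$ so small that $B=B(z,r)\subset T_0$, $4N_0r<\delta$ and $Cr(1+2N_0)<\log2$. By (\ref{grad}) and (\ref{triv}), every $w\in\Gamma$ defined on $B$ with values in $T_1$ satisfies $N\leq2N_0$ on $B$. In particular $\mathrm{diam}\,w(B)<\delta$. By induction, $B$ is confined along every strict path issued from one of its points. Thus $E$ is open, and the bound on $N$ is locally uniform in $E$.

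Suppose that $\emptyset\neq E\neq T$. Since $M$ is connected, $\partial E$ is not empty, and by invariance it meets $\mathrm{int}\,T_0$. Take $z\in E$ close to such a boundary point, and let $y$ be a nearest point to $z$ in $T\setminus E$. Then $y\in T_0$, and $y$ lies on the boundary of arbitrarily small balls contained in $E$. Lemma \ref{small} with $\Omega=E$ gives $y\in E$, a contradiction. So if $E\neq\emptyset$, then $N$ is uniformly bounded on all germs of $\Gamma$ from $T_1$ to $T_1$.

\paragraph{The invariant metric.} It is known that such a bound makes $\F$ Riemannian \cite{Ta2}; here is a short argument. Let $\pi:\widehat T\to T$ be the conformal Cartan bundle, or the bundle of M\"obius frames if $q=2$. The action of $\Gamma$ on $\widehat T$ preserves a parallelism \cite[Ch.~IV]{Kob}, hence a Riemannian metric. Take a relatively compact open subset of $\pi^{-1}(T_1)$ whose projection contains $T_0$. Let $\mathcal O$ be the part of its $\Gamma$-saturation lying over $T_1$. By the bound on $N$, the set $\mathcal O$ is relatively compact.

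Let $\chi\geq0$ be a smooth function with $\chi(0)>0$, supported very close to $0$. Then
\[
\Psi(a)=\int_{\mathcal O}\chi\big(d(a,b)^2\big)\,db
\]
is smooth and compactly supported. It is not identically zero on any fiber over $T_0$, and $\Psi\circ\gamma=\Psi$ over a neighborhood of each $C_\gamma$. Pushing $\Psi\,da$ forward by $\pi$, we get a smooth density, positive near $T_0$ and invariant by all germs of $\Gamma$ between points of $T_0$. Its germs along $T_0$ therefore extend to a positive invariant density on $T$. The metric of the conformal class having this volume density is invariant.\fin

\subsection{Proof of Proposition \ref{prop2}}
Let $\nu$ be the diffuse invariant measure, and \emph{assume that no point is stable}. We first show that a small ball meeting the support of $\nu$ stays small along any path which never comes back close to an earlier position. Erasing such returns then produces many M\"obius maps, close to the identity, which preserve $\nu$ locally. Finally, we show that at small scales these maps generate a contraction, and this forces $\nu$ to have an atom.

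We restrict $\nu$ to $T_1$ and view it as a finite measure on $\R^q$. Let $K$ be the set of points of its support at distance at most $\delta$ from $T_0$. Then $K\cap T_0\neq\emptyset$, and paths from $K$ stay in $K$. By compactness,
\begin{equation}\label{mass}
\lim_{s\to0}\ \sup_x\nu\big(B(x,s)\big)=0,\qquad \inf_{x\in K}\nu\big(B(x,s)\big)>0\quad\text{for each }s>0.
\end{equation}

Let $G$ be the M\"obius group, with a right-invariant Riemannian metric. Write $D_R=B(0,R)$ and $\iota(z)=z/|z|^2$. The \emph{pole} of $W\in G$ is $W^{-1}(\infty)$. If $W(0)\neq\infty$, then
\begin{equation}\label{form}
W(z)=W(0)+|W'(0)|\,O\,\iota\big(\iota(z)-b\big),
\end{equation}
where $O$ is orthogonal and $\iota(b)$ is the pole. If $|b|\leq1$, then $W(D_1)$ contains the ball of center $W(0)$ and radius $|W'(0)|/2$, while $W(D_{1/2})$ is contained in the concentric ball of radius $|W'(0)|$. We apply this to $W(z)=w_n(x+rz)$ and use (\ref{mass}), obtaining two facts.
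\begin{itemize}
\item[(A)] If $x\in K$ and $B(x,r)$ is confined along a path from $x$, then $r|w_n'(x)|$ and $\mathrm{diam}\,w_n(B(x,r/2))$ tend to zero with $r$, uniformly in $x$ and in the path.
\item[(B)] For $x\in K\cap T_0$ and $r>0$, there is a strict path from $x$ along which $B(x,r)$ is not confined.
\end{itemize}
Indeed, in (A) the set $W(D_1)$ has small measure. If (B) failed, $|W'(0)|$ would be bounded above and away from zero, with $|b|\leq 1$, and $x$ would be stable.

\paragraph{A soup of spheres.} Consider the measure $dc\,ds/s^{q+1}$ on the set of spheres of $\R^q$, where $c$ is the center and $s$ the radius. It is $G$-invariant; the spheres through a given point form a null set. Let $\So$ be a Poisson process of spheres whose intensity is $\beta$ times this measure. A \emph{chain} is a finite sequence of spheres of $\So$ in which consecutive spheres intersect. A \emph{cluster} is a maximal family of spheres joined to each other by chains. Since $q\geq2$, the union of the spheres of a cluster is connected.

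Clusters of M\"obius-invariant soups are familiar from the theory of planar loop soups; see for instance \cite{KW}. We call a cluster a \emph{barrier} if the closed balls bounded by its spheres lie in $\{1/4<|z|<3/4\}$ and cover $\{|z|=1/2\}$.

\begin{lema}\label{soup}
For $\beta>0$ small enough:
\begin{itemize}
\item[$i)$] With positive probability, $\So$ has a barrier.
\item[$ii)$] Fix a bounded set $Y$ and $s>0$. For the restriction of $\So$ to any measurable family of spheres, the expected number of clusters of diameter at least $s$ which meet $Y$ is bounded, independently of the family.
\end{itemize}
\end{lema}
\Pf We use the renormalization argument of J.-B.~Gou\'er\'e \cite{Go}. A \emph{crossing} at $B(a,s)$ is a chain meeting both $B(a,s)$ and the complement of $B(a,2s)$. We may always assume that all its spheres meet $\overline B(a,2s)$. Let $p(\rho)$ be the probability of a crossing at $D_1$ by spheres of radius at least $\rho$.

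The spheres of radius at least $1/100$ meeting $\overline D_2$ have finite measure. A crossing at $D_1$ which uses none of them contains crossings at two balls of radius $1/100$, taken from fixed finite covers of $\{|z|=5/4\}$ and $\{|z|=7/4\}$. These two events involve disjoint families of small spheres, so they are independent. By scale invariance,
\[
p(\rho)\leq C\beta\quad(\rho\geq1/100),\qquad p(\rho)\leq C\beta+Cp(100\rho)^2\quad(\rho<1/100).
\]
If $4C^2\beta\leq1$, induction gives $p(\rho)\leq2C\beta$ for all $\rho$. Thus a crossing at any given ball has probability at most $2C\beta$, which we take less than $1/2$.

The van den Berg--Kesten inequality for Poisson processes \cite{vdB} bounds the probability that increasing events occur disjointly by the product of their probabilities. Apply it to spheres of radius at least $\rho$ and let $\rho\to0$. The probability of $n$ crossings at a given ball with no sphere in common is then at most $2^{-n}$. Distinct clusters of a restriction of $\So$ have no sphere in common. Covering $Y$ by finitely many balls of radius $s/5$ proves $ii)$.

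For $i)$, cover $Y=\{0.45\leq|z|\leq0.55\}$ by finitely many balls of radius $1/100$ centered in $Y$. Let $\So_0$ consist of the spheres of $\So$ contained in $Y$ and of radius less than $1/100$. For small $\beta$, with positive probability $\So\setminus\So_0$ has no crossing at any of these balls. Independently, with positive probability $\So_0$ contains a finite connected family whose balls cover $\{|z|=1/2\}$. When both events occur, each sphere of the cluster of this family either belongs to $\So_0$ or is joined to $Y$ by a chain in $\So\setminus\So_0$. So it lies in a ball of radius $1/50$ centered in $Y$, and the cluster is a barrier.\fin

We fix such a $\beta$.

\paragraph{Paths without returns.} Let $\U$ be a symmetric neighborhood of the identity in $G$. Given $x\in K$ and $r>0$, put $W_k(z)=w_k(x+rz)$. We call a path from $x$ \emph{separated} if $W_l^{-1}W_k\notin\U$ whenever $k\neq l$.

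\begin{lema}\label{key}
Fix $\U$ and $L\geq1$. For all small $r$ and all $x\in K$, the ball $B(x,Lr)$ is confined along every separated path from $x$.
\end{lema}
\Pf Conjugating $\U$ by a homothety, we may take $L=1$. Suppose that $B(x,r)$ is not confined along a separated path. Cut the path at the last index $n$ up to which it is confined. Write $W_k$ as in (\ref{form}), with parameters $O_k,b_k$, and put $\rho_k=10|W_k'(0)|$. Then $b_0=0$ and $|b_k|\leq1$. By (A), $\max_k\rho_k\to0$ as $r\to0$. By (\ref{exit}), $|b_n|\geq1/2$ for small $r$.

Choose an index $i$ at which the minimum
\[
m=\min_{0\leq k\leq n}\nu\big(B(x_k,\rho_k)\big)>0
\]
is attained. Call a sphere \emph{light} if the closed ball it bounds has measure less than $m$, and \emph{heavy} otherwise. A cluster is light if all its spheres are light. A cluster \emph{reaches} $k$ if it meets both $B(x_k,\rho_k)$ and the complement of $B(x_k,\delta/\Lambda)$. Let $n(\Cl)$ be the number of indices reached by $\Cl$. We estimate in two ways the expectation
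\[
I=\mathbb E\sum_{\Cl\text{ light cluster of }\So}n(\Cl).
\]

\emph{Lower bound.} Put $\psi(z)=x_i+\rho_iO_iz$ and $V_k=W_kW_i^{-1}\psi$, so that
\[
V_k(z)=x_k+\rho_kO_k\,\iota\big(\iota(z)-10(b_k-b_i)\big).
\]
For one of the two ends $e\in\{0,n\}$ we have $|b_e-b_i|\geq1/4$. The pole of $V_e$ then lies in $D_{1/2}$.

Suppose that $\So$ has a barrier $\Cl$. Let $Q$ be the union of $\overline D_{1/2}$ and the closed balls of $\Cl$. Follow the path from $x_i$ to $x_e$. The set $\psi(Q)$ is confined at the start, but not up to the end. Let $k$ be the last index up to which it is confined. The cluster $V_k\Cl$ of $V_k\So$ has three properties.
\begin{itemize}
\item It is light. For a ball $B$ of $\Cl$, the set $\psi(B)$ lies in $B(x_i,\rho_i)\setminus B(x_i,\rho_i/4)$. As $x_i\in K$, we get $\nu(V_kB)=\nu(\psi B)<m$.
\item It leaves $B(x_k,\delta/\Lambda)$. This follows from (\ref{exit}), because $V_k(Q)$ lies in the convex hull of the spheres of $V_k\Cl$.
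\item It meets $B(x_k,\rho_k)$. The union of the spheres of $\iota\Cl$ has diameter at least $4$, so it has a point at distance more than $1$ from $10(b_k-b_i)$.
\end{itemize}
The maps $V_0,\dots,V_n$ are not random, so each $V_k\So$ has the same law as $\So$. Hence
\[
I\geq\sum_k\mathbb P(V_k\So\text{ has a light cluster reaching }k)\geq\mathbb P(\So\text{ has a barrier}),
\]
and the right side is a positive constant.

\emph{Upper bound.} Condition on the process $\So'$ of light spheres. A cluster $\Cl$ of $\So'$ is a cluster of $\So$ exactly when no heavy sphere of $\So$ meets it. This has conditional probability $e^{-\beta\Phi(\Cl)}$, where $\Phi(\Cl)$ is the measure of the set of heavy spheres meeting $\Cl$.

Suppose that $\Cl$ reaches $k$. Consider the spheres of radius $s\in[2\rho_k,\delta/(2\Lambda)]$ whose center is within $s/2$ of $x_k$. Their balls contain $B(x_k,\rho_k)$, so they are heavy by the choice of $m$. They lie in $B(x_k,\delta/\Lambda)$, so they meet $\Cl$. Their measure is a constant times $\log(\delta/(4\Lambda\rho_k))$. Hence $\Phi(\Cl)\geq\ell(r)$, where $\ell(r)\to\infty$ as $r\to0$.

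Among these spheres, those with $s\leq4\rho_k$ form a family of fixed positive measure. If the families of $k$ and $l$ intersect, then $1/2\leq\rho_k/\rho_l\leq2$ and $|x_k-x_l|\leq4\rho_l$. By (\ref{form}), $W_l^{-1}W_k$ then belongs to a fixed compact subset of $G$. Since the path is separated, for each $l$ the number of such $k$ is bounded in terms of $\U$. Hence $n(\Cl)\leq C_\U\Phi(\Cl)$.

A cluster reaching some index meets $T_1$ and has diameter at least $\delta/(2\Lambda)$. Lemma \ref{soup} $ii)$ now gives
\[
I=\mathbb E\sum_{\Cl\text{ cluster of }\So'}n(\Cl)e^{-\beta\Phi(\Cl)}\leq C'_\U\sup_{t\geq\ell(r)}te^{-\beta t}.
\]
For small $r$ this contradicts the lower bound.\fin

Put $\nu_{x,r}(Y)=\nu(x+rY)$. We say that $h\in G$ \emph{preserves} a measure $\mu$ \emph{on} $Q\subset\R^q$ if $h(Q)\subset\R^q$ and $\mu(hY)=\mu(Y)$ for all Borel sets $Y\subset Q$.

\begin{lema}\label{erase}
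Fix $L\geq1$ and $\eps>0$. For all small $r$ and all $x\in K\cap T_0$, there are $g_1,\dots,g_n\in G$, each within $\eps$ of the identity and preserving $\nu_{x,r}$ on $D_L$, such that $g_n\cdots g_1(D_1)\not\subset D_L$.
\end{lema}
\Pf Choose $\U$ inside the $\eps$-ball of $G$, and such that $g(D_L)\subset D_{2L}$ for $g\in\U$. Let $\mathcal G$ be the set of elements of $\U$ preserving $\nu_{x,r}$ on $D_L$. Suppose that every product of elements of $\mathcal G$ sends $D_1$ into $D_L$.

By Lemma \ref{key} and (A), for small $r$ every separated path confines $B(x,4Lr)$, and its last map $U$ satisfies $\mathrm{diam}\,U(D_{2L})<\delta/\Lambda$. Take any strict path from $x$. We show by induction that $W_k=Uh$, where $U$ is the last map of a separated path and $h$ is a product of elements of $\mathcal G$.

This is clear for $k=0$. Assume it for $k$, and let $\gamma=\gamma_{k+1}$. The point $x_k=U(h(0))$ lies in $C_\gamma$, so $d(U(0),C_\gamma)<\delta/\Lambda$. Appending $\gamma$ to the separated path thus gives a path. If this path is separated, we are done. Otherwise $\gamma U=U'g$, where $g\in\U$ and $U'$ is one of the maps of the separated path. For Borel $Y\subset D_L$,
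\[
\nu_{x,r}(gY)=\nu(U'gY)=\nu(\gamma UY)=\nu_{x,r}(Y).
\]
So $g\in\mathcal G$ and $W_{k+1}=U'(gh)$. We cut the separated path at $U'$, and the induction is complete.

Consequently $W_k(D_1)\subset U(D_L)$ has diameter less than $\delta$. Hence $B(x,r)$ is confined along all strict paths, contrary to (B).\fin

\paragraph{Limit symmetries.} We fix a non-principal ultrafilter on the integers. All limits in $j$ are taken along it, and \emph{for most $j$} refers to it.

A \emph{zoom} is a sequence $(x_j,r_j)$ with $x_j\in K\cap T_0$, $r_j>0$ and $r_j\to0$. We write $\nu_j=\nu_{x_j,r_j}$. Let $Q\subset\R^q$ be compact. An element $h\in G$ whose pole is outside $Q$ is a \emph{limit symmetry on $Q$} if $h=\lim h_j$, where $h_j$ preserves $\nu_j$ on $Q$ for most $j$.

If $h$ is a limit symmetry on $Q$, and $h'$ is one on a compact neighborhood of $h(Q)$, then $h'h$ is one on $Q$. By a diagonal argument, a limit of limit symmetries on $Q$ is again one, provided its pole is outside $Q$.

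For an open set $\Omega\subset\R^q$, let $\g(\Omega)$ be the set of M\"obius vector fields $X$ with the following property: for each compact $Q\subset\Omega$, the map $\exp(sX)$ is a limit symmetry on $Q$ for all small $|s|$. Put $\g=\g(\R^q)$. We need four properties.
\begin{itemize}
\item[(P1)] If $X\in\g(\Omega)$, then $\exp(sX)$ is a limit symmetry on $Q$ whenever the flow keeps $Q$ inside $\Omega$ between times $0$ and $s$. This follows by composition.
\item[(P2)] $\g(\Omega)$ is a Lie algebra. Indeed, $\exp(s(X+Y))$ and $\exp(s[X,Y])$ are given by the Lie--Trotter product formulas. For small $s$, all partial products keep $Q$ in a fixed compact subset of $\Omega$.
\item[(P3)] Let $g_j\neq1$ tend to $1$. Suppose that, for each $L$, $g_j$ preserves $\nu_j$ on $D_L$ for most $j$. Then $X=\lim\log g_j/|\log g_j|$ belongs to $\g$. Indeed, suitable positive or negative powers of $g_j$ converge to $\exp(sX)$.
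\item[(P4)] Let $\Delta\subset\Omega$ be a closed ball with $0$ in its interior. The positive flow of a field in $\g(\Omega)$ cannot send $\Delta$ into its interior. Otherwise some $h_j$ would send $\Delta$ into its interior while preserving $\nu_j$ on $\Delta$. The balls $h_j^n(\Delta)$ would decrease to a point, all with the same positive measure, and $\nu$ would have an atom.
\end{itemize}

\begin{lema}\label{screw}
If all fields of $\g$ vanish at $\infty$, then $\g$ contains a Euclidean Killing field with no zero in $\R^q$.
\end{lema}
\Pf A M\"obius field vanishing at $\infty$ has the form $a+Az+\lambda z$, with $A$ skew-symmetric. If $\lambda\neq0$, it has a zero, and its flow or the reverse flow contracts all balls centered there. So (P4) shows that $\g$ consists of Killing fields.

Suppose that each of them has a zero. Then $\g$ embeds in $\mathfrak{so}(q)$, so it is the sum of its center and a compact semisimple algebra. The common zeros of the latter form a non-empty affine subspace, preserved by the center. A Killing field with a zero has one in every invariant affine subspace, by orthogonal projection. Applying this successively to a basis of the center, we find a common zero of $\g$. Therefore the closure $H$ of the group generated by $\exp\g$ is a compact group of Euclidean isometries. Its elements are limit symmetries on every compact set.

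Choose $L_j\to\infty$ and $\eps_j\to0$ so slowly that, for most $j$, two conditions hold. First, Lemma \ref{erase} applies to $(x_j,r_j)$ with $L_j$ and $\eps_j$. Second, every element of $H$ is within $\eps_j$ of a map preserving $\nu_j$ on $D_{L_j}$. The second condition can be met because $H$ is compact.

The product given by Lemma \ref{erase} does not send $D_1$ into $D_{L_j}$, so it is not close to $H$. Let $h_j$ be the first partial product at distance more than $\sqrt{\eps_j}$ from $H$. This distance is at most $\sqrt{\eps_j}+\eps_j$. The earlier partial products send each $D_L$ into a ball independent of $j$. Hence $h_j$ preserves $\nu_j$ on $D_L$ for most $j$.

We conclude as in the proof of Cartan's closed subgroup theorem. Let $\mathfrak m$ be a complement of $\mathrm{Lie}(H)$ in $\mathrm{Lie}(G)$. Write $h_j=\exp(Y_j)a_j$, with $a_j\in H$, $Y_j\in\mathfrak m$ and $|Y_j|$ comparable to $\sqrt{\eps_j}$. Let $\tilde a_j$ preserve $\nu_j$ on $D_{L_j}$ and be within $\eps_j$ of $a_j^{-1}$. Then (P3) applies to
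\[
g_j=h_j\tilde a_j=\exp\big(Y_j+O(\eps_j)\big)
\]
and gives a non-zero element of $\g\cap\mathfrak m$. This is absurd, since $\g\subset\mathrm{Lie}(H)$.\fin

\begin{lema}\label{infty}
For every zoom, all fields of $\g$ vanish at $\infty$.
\end{lema}
\Pf Otherwise, among the zooms for which this fails, choose one with $\dim\g$ minimal. We will construct a coarser zoom with a smaller algebra.

Let $X\in\g$ with $X(\infty)\neq0$. In a flow box, divide a small closed neighborhood of $\infty$ into an upstream half and a downstream half. Move the first backward and the second forward for a fixed time. No finite point passes through $\infty$, and both halves end in a ball $D_{L_0}$. We may assume that $D_{L_0}$ contains the complement of the neighborhood. By (P1), for every $L$,
\[
\nu_j(D_L)\leq3\nu_j(D_{L_0})\quad\text{for most }j.
\]
The non-decreasing function $L\mapsto\lim\nu_j(D_L)/\nu_j(D_{L_0})$ is thus bounded. So there is $L_1$ such that, with $m_j=\nu_j(D_{L_1})$, for every $L$ we have $\nu_j(D_L\setminus D_{L_1})\leq m_j/10$ for most $j$. Note that $m_j>0$ and $m_j\to0$.

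Put $A_j(R)=\{R/2\leq|z-x_j|\leq R\}$ and
\[
R_j=\inf\big\{R\geq2L_1r_j:\ \nu(A_j(R))>m_j/10\big\}.
\]
Then $\lambda_j=R_j/r_j\to\infty$. Moreover $R_j\to0$. Indeed, by (\ref{mass}), for each $s>0$ there is $s'>0$ such that $\nu(B(x,s)\setminus B(x,s'))$ has a positive lower bound for $x\in K$. By definition,
\begin{equation}\label{thin}
\nu\big(A_j(R)\big)\leq m_j/10\qquad\text{for }2L_1r_j\leq R<R_j .
\end{equation}
Let $\nu_j'$ and $\g'$ be the measures and the algebra of the zoom $(x_j,R_j)$.

\emph{Every $X\in\g'$ vanishes at $0$.} The balls $D_{L_1/\lambda_j}$ shrink to $0$ and have $\nu'_j$-measure $m_j$. If $X(0)\neq0$, the maps approximating $\exp(sX)$, for a small $s\neq0$, would carry them into one of the rescaled annuli of (\ref{thin}). This is impossible. By (P4), the derivative $DX(0)$ is then skew-symmetric.

\emph{The map $X\mapsto DX(0)$ is injective on $\g'$.} Otherwise $\g'$ contains the generator of a flow $z\mapsto\iota(\iota(z)+tb)$ with $|b|=1$. The annulus $\{1/2\leq|z|\leq2\}$ has $\nu_j'$-measure more than $m_j/10$. After changing the sign of $b$ if necessary, its half $Y$ on which $\langle z,b\rangle\geq0$ has measure more than $m_j/20$, for most $j$. The positive flow keeps $Y$ in $\overline D_2$. The images of $Y$ at times $20$, $25$ and $30$ are disjoint compact subsets of $\{1/34<|z|<1/17\}$. By (P1), this last annulus has measure more than $3m_j/20$ for most $j$, contrary to (\ref{thin}).

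\emph{We have $\dim\g'<\dim\g$.} Let $\mathcal H$ be the set of Euclidean isometries which are limit symmetries of the original zoom on every compact set. It is a closed subgroup of $G$. Its Lie algebra is contained in $\g$, and differs from $\g$ because it vanishes at $\infty$.

Let $X\in\g'$ and let $s$ be small. Take $h_j\to\exp(sX)$ preserving $\nu_j'$ on $\overline D_1$. The map $\tilde h_j(z)=\lambda_jh_j(z/\lambda_j)$ preserves $\nu_j$ on $D_{\lambda_j}$. Also $\tilde h_j(0)=o(\lambda_j)$, and $\tilde h_j-\tilde h_j(0)$ converges locally uniformly to the rotation $e^{sDX(0)}$. If $\tilde h_j(0)$ tended to infinity, the set $x_j+r_j\tilde h_j(D_{L_1})$, of measure $m_j$, would lie in an annulus of (\ref{thin}). So $\tilde h_j$ converges to an element of $\mathcal H$ with linear part $e^{sDX(0)}$.

The linear parts of $\mathcal H$ form an immersed Lie subgroup of $O(q)$ with countably many components. Its Lie algebra therefore contains $DX(0)$ for every $X\in\g'$. Hence $\dim\g'\leq\dim\mathcal H<\dim\g$.

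By minimality, all fields of $\g'$ vanish at $\infty$. Since they also vanish at $0$, this contradicts Lemma \ref{screw}.\fin

We will use the following classical fact. We regard $G$ as the isometry group of the hyperbolic space $\mathbb H^{q+1}$.

\begin{theo}[Chen--Greenberg, {\cite[\S4.4]{CG}}]\label{CG}
Let $H$ be a connected Lie subgroup of $G$, not necessarily closed, with no fixed point in $\mathbb H^{q+1}\cup\Sp^q$. Then $H$ preserves a round subsphere of $\Sp^q$ of dimension at least one, and induces on it the identity component of its M\"obius group.
\end{theo}

\paragraph{End of the proof of Proposition \ref{prop2}.} Call a field \emph{parabolic at $\zeta$} if a M\"obius map sending $\zeta$ to $\infty$ transforms it into a Euclidean Killing field without zeros. Its flow fixes only $\zeta$ in $\mathbb H^{q+1}\cup\Sp^q$, and all its orbits converge to $\zeta$. By Lemmas \ref{screw} and \ref{infty}, the algebra of every zoom contains a field parabolic at $\infty$.

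Fix $x\in K\cap T_0$ and a zoom $(x,r_j)$. Let $X_0\in\g$ be parabolic at $\zeta_0=\infty$. By (B), choose for each $j$ a strict path along which $B(x,r_j)$ is not confined. Put $\ell_i=4^{q+2-i}$ for $1\leq i\leq q+1$.

Fix $i$. Let $k=k(i,j)$ be the last index up to which $B(x,\ell_ir_j)$ is confined along the $j$-th path. Put
\[
y_j=w_k(x),\qquad s_j=r_j|w_k'(x)|,\qquad P_j(z)=\frac{w_k(x+r_jz)-y_j}{s_j}.
\]
By (A), $(y_j,s_j)$ is a zoom. By (\ref{form}), $P_j(z)=O_j\iota(\iota(z)-b_j)$ with $|b_j|\leq1/\ell_i$. Since $s_j\to0$, (\ref{exit}) forces $|b_j|\to1/\ell_i$. Thus $P_j$ converges to an element $P\in G$ whose pole $\zeta_i$ satisfies $|\zeta_i|=\ell_i$.

For Borel $Y\subset D_{\ell_i}$ we have $\nu_{y_j,s_j}(P_jY)=\nu_j(Y)$. Hence the pullback by $P$ of any field in the algebra of $(y_j,s_j)$ belongs to the algebra $\g(D_{\ell_i})$ of the original zoom. In particular, $\g(D_{\ell_i})$ contains a field $X_i$ parabolic at $\zeta_i$.

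Let $\mathfrak h_i$ be the Lie algebra generated by $X_0,\dots,X_i$. As the radii $\ell_i$ decrease, $\mathfrak h_i\subset\g(D_{\ell_i})$. For $i\geq1$ the corresponding connected group has no fixed point, so Theorem \ref{CG} provides an invariant sphere $S_i$. Being closed and invariant, $S_i$ contains $\zeta_0,\dots,\zeta_i$. It is the orbit of $\zeta_0$, and so
\[
S_1\subset S_2\subset\dots\subset S_{q+1}.
\]
The dimensions lie between $1$ and $q$. Hence $S_i=S_{i+1}$ for some $i$, and $\zeta=\zeta_{i+1}$ belongs to the affine subspace $S_i\setminus\{\infty\}$.

By Theorem \ref{CG}, $\mathfrak h_i$ contains a field which restricts to $-(z-\zeta)$ on this subspace. It vanishes at $\zeta$ and $\infty$, so it equals $A(z-\zeta)-(z-\zeta)$ with $A$ skew-symmetric. Its positive flow sends the ball $\overline B(\zeta,2\ell_{i+1})$ into its interior. This ball contains $0$ in its interior and is contained in $D_{\ell_i}$. This contradicts (P4), so there is a stable point.\fin

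\subsection{Proof of Theorem \ref{teo}}
If $\F$ is M\"obius, it has a stable point by Proposition \ref{prop2}. Otherwise $q\geq3$, and it has one by the second part of Proposition \ref{prop1}. In both cases the first part of Proposition \ref{prop1} applies. The metric constructed in its proof belongs to the given conformal class.\fin

\begin{coro}\label{cor}
Let $\F$ be conformal with $q\geq3$, or M\"obius with $q=2$, and suppose that it is not Riemannian. Then every transverse invariant measure is carried by compact leaves. Every minimal set other than a compact leaf contains a leaf with hyperbolic holonomy, and supports a unique harmonic probability measure for each smooth leafwise metric.
\end{coro}
\Pf The non-atomic part of an invariant measure is invariant, so it vanishes by Theorem \ref{teo}. The orbit of an atom meets $T_0$ in a finite set, so its leaf is compact. Hence a minimal set which is not a compact leaf carries no invariant measure. Deroin and Kleptsyn \cite[Theorem B and its corollary]{DK} proved that a minimal set of a conformal foliation which carries no invariant measure has a unique harmonic measure and contains a loop with hyperbolic holonomy.\fin

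\noindent\textbf{Question.} Does Theorem \ref{teo} hold for all transversely holomorphic foliations of complex codimension one? Both propositions use the rigidity of conformal maps, and the estimate (\ref{grad}) fails for general holomorphic maps. A proof would have to exclude, by a global argument, invariant sets modelled on non-linearizable analytic circle diffeomorphisms, which are closely related to the hedgehogs of R.~P\'erez-Marco \cite{PM}.

\begin{thebibliography}{99}
\bibitem{As} T. Asuke, On transversely flat conformal foliations with good measures, \emph{Trans. Amer. Math. Soc.} 348 (1996), 1939--1958.
\bibitem{vdB} J. van den Berg, A note on disjoint-occurrence inequalities for marked Poisson point processes, \emph{J. Appl. Probab.} 33 (1996), 420--426.
\bibitem{Br} M. Brunella, On transversely holomorphic flows I, \emph{Invent. Math.} 126 (1996), 265--279.
\bibitem{CG} S. S. Chen and L. Greenberg, Hyperbolic spaces, in \emph{Contributions to Analysis}, Academic Press, 1974, 49--87.
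\bibitem{DK} B. Deroin and V. Kleptsyn, Random conformal dynamical systems, \emph{Geom. Funct. Anal.} 17 (2007), 1043--1105.
\bibitem{FT} C. Frances and C. Tarquini, Autour du th\'eor\`eme de Ferrand--Obata, \emph{Ann. Global Anal. Geom.} 21 (2002), 51--62.
\bibitem{Gh91} \'E. Ghys, Flots transversalement affines et tissus feuillet\'es, \emph{M\'em. Soc. Math. France} 46 (1991), 123--150.
\bibitem{Gh96} \'E. Ghys, On transversely holomorphic flows II, \emph{Invent. Math.} 126 (1996), 281--286.
\bibitem{Go} J.-B. Gou\'er\'e, Subcritical regimes in some models of continuum percolation, \emph{Ann. Appl. Probab.} 19 (2009), 1292--1318.
\bibitem{Ha} A. Haefliger, Foliations and compactly generated pseudogroups, in \emph{Foliations: Geometry and Dynamics (Warsaw, 2000)}, World Scientific, 2002, 275--295.
\bibitem{KW} A. Kemppainen and W. Werner, The nested simple conformal loop ensembles in the Riemann sphere, \emph{Probab. Theory Related Fields} 165 (2016), 835--866.
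\bibitem{Kob} S. Kobayashi, \emph{Transformation Groups in Differential Geometry}, Springer, 1972.
\bibitem{Ko} M. Kourganoff, Similarity structures and de Rham decomposition, \emph{Math. Ann.} 373 (2019), 1075--1101; arXiv:1507.05573.
\bibitem{PM} R. P\'erez-Marco, Fixed points and circle maps, \emph{Acta Math.} 179 (1997), 243--294.
\bibitem{Sa} R. Sacksteder, Foliations and pseudogroups, \emph{Amer. J. Math.} 87 (1965), 79--102.
\bibitem{Ta1} C. Tarquini, Feuilletages conformes, \emph{Ann. Inst. Fourier} 54 (2004), 453--480.
\bibitem{Ta2} C. Tarquini, Feuilletages de type fini compact, \emph{C. R. Math. Acad. Sci. Paris} 339 (2004), 209--214.
\bibitem{To} F. Touzet, Feuilletages holomorphes admettant une mesure transverse invariante, \emph{Ann. Fac. Sci. Toulouse Math.} 24 (2015), 523--541.
\bibitem{Zh} N. I. Zhukova, Attractors and an analog of the Lichnerowicz conjecture for conformal foliations, \emph{Sibirsk. Mat. Zh.} 52 (2011), 555--574.
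\end{thebibliography}
\end{document}
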